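\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts, amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ddiv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{A short proof of the Liu--Xie theorem on pluricanonical systems of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Xie proved that there is an integer $m$ such that $|mK_X|$ is birational and has no fixed part whenever $X$ is a $\frac{1}{2}$-lc projective surface with $K_X$ big and nef. We give a short proof, which shows that $m=1728$ works. It does not use the classification of $\epsilon$-lc singularities, the ACC for minimal log discrepancies, or the effective birationality theorem of Hacon--M\textsuperscript{c}Kernan--Xu.
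\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}
All varieties in this paper are defined over $\mathbb C$.

For lc projective varieties of general type and of a given dimension, one \emph{pluricanonical system} $|mK_X|$ is always birational \cite[Theorem 1.3]{HMX14}. If $X$ is klt and $K_X$ is big, nef and of bounded Cartier index, then a bounded multiple of $K_X$ is also base-point-free \cite[1.1 Theorem]{Kol93}. Without a bound on the index, base points cannot be avoided, but one may still hope for freeness in codimension one.

\begin{ques}[{Xu, see \cite[Question 1.1]{LX22}}]
For which classes of klt projective varieties $X$ of a given dimension, with $K_X$ big and nef, is there a single $m$ such that $|mK_X|$ is birational and has no fixed part?
\end{ques}

Liu and Xie showed that $\frac{1}{2}$-lc surfaces form such a class \cite[Theorem 1.2]{LX22} and that $\frac{1}{3}$-lc surfaces do not \cite[Example-Theorem 1.3]{LX22}. We give a short proof of their theorem, with an explicit constant.

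\begin{thm}\label{thm: main}
Let $X$ be a $\frac{1}{2}$-lc projective surface with $K_X$ big and nef. Then $|1728K_X|$ defines a birational map and has no fixed part.
\end{thm}

The proof in \cite{LX22}, the only earlier one known to us, constructs on the minimal resolution $f: Y\rightarrow X$ a big and nef Cartier divisor lying between $mK_Y$ and $mf^*K_X$, and applies effective base-point-freeness to it. We keep this framework and replace the construction, which is the bulk of that proof. Liu and Xie first determine the singularities of large index, using Alexeev's description of $\epsilon$-lc dual graphs, the ACC for minimal log discrepancies and a boundedness theorem for indices. They then treat rational and non-rational surfaces separately, and find by a case analysis how a $(-1)$-curve can meet a long exceptional chain. For bigness they use \cite{HMX14} and iterated Zariski decompositions.

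We need none of these steps. We take the largest $f$-nef integral divisor $A_m$ with $f_*A_m=mK_X$, a form of rounding that goes back to Giraud \cite{Gir82}, and show that $A_{48}$ is nef when $K_X$ is ample. If it were negative on the strict transform $C_Y$ of a curve $C\subset X$, we would have three inequalities:
$$C^2\leq 3K_X\cdot C,\qquad K_X\cdot C+2C^2\geq\frac{1}{6},\qquad A_{48}\cdot C_Y\geq 47K_X\cdot C-C^2-2.$$
The first holds because $|3K_X|\neq\emptyset$, by Riemann--Roch (Lemma \ref{lem: nonvanishing}). The second holds because $C_Y$ must meet the exceptional divisor at least three times (Lemma \ref{lem: key}). The third is adjunction combined with relative vanishing (Lemma \ref{lem: adjunction}). Together they force the integer $A_{48}\cdot C_Y$ to be greater than $-1$, a contradiction. Bigness is then obtained by adding at most one exceptional curve to $3A_{48}$.

Apart from textbook facts, we quote only Kawamata--Viehweg vanishing and, as in \cite{LX22}, effective base-point-freeness for Cartier divisors. Both hold for all klt surfaces. The constant in \cite{LX22} is not explicit; explicit constants for birationality alone on $\epsilon$-lc surfaces were given by Bie \cite{Bie25}. We note that the intermediate results of \cite{LX22} are stated for $\frac{2}{5}$-klt surfaces, while our argument uses exactly the hypothesis of Theorem \ref{thm: main}.

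\section{Preliminaries}
Our terminology is that of \cite{KM98}, except that $a(F,X,\Delta)$ denotes the \emph{log} discrepancy. Thus $X$ is $\frac{1}{2}$-lc if $a(F,X,0)\geq\frac{1}{2}$ for every prime divisor $F$ over $X$. Curves are irreducible and reduced.

\begin{nota}\label{nota: setup}
Let $X$ be a klt projective surface and $f: Y\rightarrow X$ its minimal resolution. Recall from \cite[Chapter 4]{KM98} that $X$ is $\Qq$-factorial, and that over each singular point the exceptional curves $E_i$ form a tree of smooth rational curves with simple normal crossings. We fix $K_Y$, put $K_X:=f_*K_Y$, and write
$$L:=f^*K_X=K_Y+B,\qquad B=\sum_ib_iE_i,\qquad w_i:=-E_i^2.$$
Then $K_Y\cdot E_i=w_i-2\geq 0$ and $0\leq b_i<1$. If $X$ is $\frac{1}{2}$-lc, then $b_i\leq\frac{1}{2}$.

We call $E_j$ a \emph{neighbor} of $E_i$, and write $j\sim i$, if $j\neq i$ and $E_j$ meets $E_i$. For a closed point $x\in X$, we denote by $B_x$ the part of $B$ lying over $x$. For a curve $C\subset X$, we denote by $C_Y$ its strict transform on $Y$.
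\end{nota}

\begin{thm}[{Kawamata--Viehweg vanishing, \cite[Theorem 1-2-3]{KMM87}}]\label{thm: kv}
In Notation \ref{nota: setup}, let $P$ be a $\Qq$-divisor on $Y$ whose fractional part has simple normal crossing support.
\begin{enumerate}
    \item If $P$ is big and nef, then $H^i(Y,K_Y+\lceil P\rceil)=0$ for $i>0$.
    \item If $P$ is $f$-nef, then $R^1f_*\Oo_Y(K_Y+\lceil P\rceil)=0$.
\end{enumerate}
\end{thm}

\begin{thm}[{Effective base-point-freeness, \cite[Corollary 1.4]{Fuj17}}]\label{thm: bpf}
Let $(Y,\Delta)$ be a projective klt pair of dimension $2$ and $I$ a positive integer, such that $H:=I(K_Y+\Delta)$ is Cartier, big and nef. Then $|12H|$ is base-point-free and defines a birational morphism.
\end{thm}

The statement in \cite{Fuj17} is that $12H$ is very ample if $H$ is ample. The form above follows by passing to the canonical model of $(Y,\Delta)$, to which $H$ descends as an ample Cartier divisor by the base-point-free theorem \cite[Theorem 3.3]{KM98}.

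\section{Relatively nef divisors on the minimal resolution}

In this section $X$ is any klt projective surface, $m$ is a positive integer, and we use Notation \ref{nota: setup}.

\begin{lem}\label{lem: Am}
Among the $f$-nef integral divisors $N$ on $Y$ with $f_*N=mK_X$ there is a largest one, denoted by $A_m$. Moreover,
\begin{enumerate}
    \item $mK_Y\leq A_m\leq mL$,
    \item if $mB_x$ is integral, then $A_m=mL$ near $f^{-1}(x)$, and
    \item if $D\in|mK_X|$ and $C\not\subset\Supp D$ is a curve, then $A_m\cdot C_Y\geq 0$.
\end{enumerate}
\end{lem}
\begin{proof}
The set of such $N$ contains $mK_Y$, and is bounded above by $mL$ by the negativity lemma. It is closed under coefficientwise maxima: if $N=\max\{N_1,N_2\}$ has the same coefficient along $E_i$ as $N_1$, say, then $N\cdot E_i\geq N_1\cdot E_i\geq 0$. This gives the existence of $A_m$ and (1).

If $mB_x$ is integral, then the set contains $mK_Y+mB_x$, which gives (2). If $D=mK_X+\ddiv_X(\phi)\geq 0$, then the set contains $f^{-1}_*D-\ddiv_Y(\phi)$. Hence $A_m$ is linearly equivalent to the sum of $f^{-1}_*D$ and an effective exceptional divisor, which gives (3).
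\end{proof}

\begin{lem}\label{lem: adjunction}
For every curve $C\subset X$,
$$A_m\cdot C_Y\geq (m-1)K_X\cdot C-C^2-2.$$
\end{lem}
\begin{proof}
Let $P:=f^*((m-1)K_X-C)$ and $M:=K_Y+C_Y+\lceil P\rceil$. The divisor $\lceil P\rceil-P$ is effective and exceptional. So $f_*M=mK_X$ and, by adjunction,
$$M\cdot C_Y\geq -2+P\cdot C_Y=(m-1)K_X\cdot C-C^2-2.$$

By Theorem \ref{thm: kv}(2), $R^1f_*\Oo_Y(M-C_Y)=0$, so $f_*\Oo_Y(M)\rightarrow f_*\Oo_{C_Y}(M)$ is surjective. As $C_Y\rightarrow X$ is finite, $\Oo_{C_Y}(M)$ is generated by its sections locally over $X$. Hence the evaluation map $f^*f_*\Oo_Y(M)\rightarrow\Oo_Y(M)$ is surjective along $C_Y$.

Let $\Phi$ be the fixed part of $M$ over $X$, that is, the largest effective divisor along which this map vanishes. Then $\Phi$ is exceptional and disjoint from $C_Y$. The divisor $M-\Phi$ is generated over $X$ outside a finite set, so it is $f$-nef. By the maximality of $A_m$, the exceptional divisor $A_m-(M-\Phi)$ is effective. Therefore $A_m\cdot C_Y\geq (M-\Phi)\cdot C_Y=M\cdot C_Y$.
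\end{proof}

\section{\texorpdfstring{$\frac{1}{2}$}{1/2}-lc surfaces}

In this section $X$ is a $\frac{1}{2}$-lc projective surface, and we use Notation \ref{nota: setup}.

\subsection{Coefficients of \texorpdfstring{$\frac{1}{2}$}{1/2}-lc singularities}

The equation $(K_Y+B)\cdot E_i=0$ reads
\begin{equation}\label{eq: b}
w_i(1-b_i)+\sum_{j\sim i}b_j=2.
\end{equation}
Since $w_i\geq 2$, it implies that
\begin{equation}\label{eq: concave}
2b_i\geq\sum_{j\sim i}b_j.
\end{equation}

\begin{lem}\label{lem: local}
The following hold.
\begin{enumerate}
    \item If $E_i$ has no neighbor, then $b_i\in\{0,\frac{1}{3},\frac{1}{2}\}$.
    \item If $E_i$ has a neighbor, then $w_i\leq 3$.
    \item If a closed point $x\in X$ is the center of a prime divisor $F$ with $a(F,X,0)=1$, then $4B_x$ is integral.
\end{enumerate}
\end{lem}
\begin{proof}
Since $b_i\leq\frac{1}{2}$, \eqref{eq: b} gives $w_i\leq 4$. If $E_i$ has no neighbor, then $b_i=1-\frac{2}{w_i}$, which proves (1). If $w_i=4$ and $j\sim i$, then \eqref{eq: b} forces $b_i=\frac{1}{2}$ and $b_j=0$. This contradicts \eqref{eq: concave} for $E_j$, which proves (2).

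We prove (3). If $F$ is one of the $E_i$, then $b_i=0$, so $B_x=0$ by \eqref{eq: concave} and the connectedness of $f^{-1}(x)$. Otherwise the center of $F$ on $Y$ is a point $y$, and $1=a(F,Y,B)\geq 2-\mult_yB$ by \cite[Corollary 2.31]{KM98}. So $y$ lies on two exceptional curves of coefficient $\frac{1}{2}$.

Call $E_i$ \emph{good} if it has coefficient $\frac{1}{2}$ and has a neighbor of coefficient $\frac{1}{2}$. For a good $E_i$, the coefficients of the remaining neighbors add up to $\frac{3-w_i}{2}\in\{0,\frac{1}{2}\}$ by \eqref{eq: b}, and each is at least $\frac{1}{4}$ by \eqref{eq: concave}. Hence each neighbor $E_j$ of $E_i$ is good or has $b_j=\frac{1}{4}$. In the second case $E_i$ is the only neighbor of $E_j$: by \eqref{eq: concave}, another one would have coefficient at least $\frac{1}{8}$, and then $2b_j\geq\frac{1}{2}+\frac{1}{8}$. Since $f^{-1}(x)$ is connected and contains a good curve, every coefficient of $B_x$ is $\frac{1}{2}$ or $\frac{1}{4}$.
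\end{proof}

\subsection{Non-vanishing}

\begin{lem}\label{lem: nonvanishing}
If $K_X$ is big and nef, then $|3K_X|\neq\emptyset$.
\end{lem}
\begin{proof}
Since $0\leq b_i\leq\frac{1}{2}$, we have $\lceil B\rceil=\lceil 2B\rceil=:S$. Thus $2K_Y+S=K_Y+\lceil L\rceil$ and $3K_Y+S=K_Y+\lceil 2L\rceil$, and neither has higher cohomology, by Theorem \ref{thm: kv}(1). By Riemann--Roch,
\begin{align*}
h^0(Y,3K_Y+S)-h^0(Y,2K_Y+S)&=K_Y\cdot(2K_Y+S)\\
&=2K_X^2+K_Y\cdot(S-2B)>0,
\end{align*}
because $S-2B$ is effective and exceptional and $K_Y$ is $f$-nef. Any member of $|3K_Y+S|$ pushes forward to a member of $|3K_X|$.
\end{proof}

\subsection{Intersection numbers}

\begin{lem}\label{lem: key}
Let $C\subset X$ be a curve. Assume that
\begin{itemize}
    \item $K_X\cdot C>0$ and $K_Y\cdot C_Y<0$, and
    \item $C_Y$ meets an exceptional curve $E_1$ which has a neighbor $E_2$.
\end{itemize}
Then $K_X\cdot C+2C^2\geq\frac{1}{6}$.
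\end{lem}
\begin{proof}
Let $k:=-K_Y\cdot C_Y\geq 1$ and $n:=\sum_iE_i\cdot C_Y$. By adjunction, $C_Y^2\geq k-2$. Since
$$0<K_X\cdot C=-k+B\cdot C_Y\leq -k+\frac{n}{2},$$
we have $n\geq 2k+1$.

Write $f^*(K_X+2C)=K_Y+2C_Y+\sum_id_iE_i$, so that $d_i\geq b_i\geq 0$. Intersecting with $E_i$ gives
$$w_i(d_i-1)=2C_Y\cdot E_i-2+\sum_{j\sim i}d_j.$$
Hence $d_i\geq 1$ whenever $E_i$ meets $C_Y$. For $i=2$ we get $w_2(d_2-1)\geq -2+d_1\geq -1$, so $d_2\geq\frac{1}{2}$. For $i=1$ we then get $w_1(d_1-1)\geq\frac{1}{2}$, so $d_1\geq 1+\frac{1}{6}$ by Lemma \ref{lem: local}(2). Therefore
\[
(K_X+2C)\cdot C\geq -k+2(k-2)+n+\frac{1}{6}\geq 3k-3+\frac{1}{6}\geq\frac{1}{6}.\qedhere
\]
\end{proof}

\subsection{Construction of a big and nef divisor}

\begin{prop}\label{prop: nef}
If $K_X$ is ample, then $A_{48}$ is nef.
\end{prop}
\begin{proof}
Suppose not. As $A_{48}$ is $f$-nef and integral, there is a curve $C\subset X$ with $A_{48}\cdot C_Y\leq -1$. Let $t:=K_X\cdot C>0$.

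By Lemma \ref{lem: nonvanishing}, there exists $D\in|3K_X|$. By Lemma \ref{lem: Am}(3) applied to $16D$, we have $c:=\mult_CD\geq 1$. Since $3t=D\cdot C\geq cC^2$, we get $C^2\leq 3t$.

The divisor $A_{48}-48K_Y$ is effective and exceptional, so $K_Y\cdot C_Y<0$. If no exceptional curve meeting $C_Y$ had a neighbor, then $A_{48}=48L$ near $C_Y$ by Lemmas \ref{lem: local}(1) and \ref{lem: Am}(2), and $A_{48}\cdot C_Y=48t$ would be positive. So Lemma \ref{lem: key} applies and gives $\frac{1}{6}\leq t+2C^2\leq 7t$, that is, $t\geq\frac{1}{42}$. By Lemma \ref{lem: adjunction},
$$A_{48}\cdot C_Y\geq 47t-C^2-2\geq 44t-2>-1,$$
a contradiction.
\end{proof}

\begin{prop}\label{prop: big and nef}
If $K_X$ is ample, then there is a big and nef integral divisor $H$ on $Y$ such that $3A_{48}\leq H\leq 144L$.
\end{prop}
\begin{proof}
Let $A:=A_{48}$, which is nef by Proposition \ref{prop: nef}. If $A\cdot E_i=0$ for every $i$, then $A=48L$ and we take $H:=3A$. Otherwise choose $E_i$ with $A\cdot E_i\geq 1$, and take $H:=3A+E_i$. By Lemmas \ref{lem: local}(1) and \ref{lem: Am}(2), $E_i$ has a neighbor, so $H\cdot E_i\geq 3-w_i\geq 0$ by Lemma \ref{lem: local}(2). Hence $H$ is nef, and $H^2\geq 3A\cdot H\geq 3A\cdot E_i>0$. Finally, $H\leq A_{144}\leq 144L$ by Lemma \ref{lem: Am}.
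\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Denote the given surface by $X'$, and let $p: X'\rightarrow X$ be the birational morphism to its canonical model \cite[Theorem 3.3]{KM98}. Then $K_X$ is ample and $K_{X'}=p^*K_X$, so $X$ is $\frac{1}{2}$-lc. Let $\Sigma\subset X$ be the finite set of images of the $p$-exceptional curves. These curves have log discrepancy $1$ with respect to $X$, so $4B_x$ is integral for every $x\in\Sigma$ by Lemma \ref{lem: local}(3).

Let $H$ be as in Proposition \ref{prop: big and nef}. By Lemma \ref{lem: Am}(1), $H=144(K_Y+\Delta)$ with $0\leq\Delta\leq B$. In particular $(Y,\Delta)$ is klt, so $|12H|$ is base-point-free and birational by Theorem \ref{thm: bpf}. By Lemma \ref{lem: Am}(2), $H=144L$ near $f^{-1}(\Sigma)$. So $H$ has degree $0$ on every curve in $f^{-1}(\Sigma)$, and a general member of $|12H|$ is disjoint from $f^{-1}(\Sigma)$.

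Since $f_*|12H|\subset|1728K_X|$, the system $|1728K_X|$ is birational, and its base locus is a finite set of singular points of $X$, none of which lies in $\Sigma$. As $p$ is an isomorphism over $X\setminus\Sigma$ and $p^*|1728K_X|\subset|1728K_{X'}|$, the system $|1728K_{X'}|$ is birational and has finite base locus.
\end{proof}

\section{Examples}

The following examples are not used in the proof. They relate it to the constructions of \cite{LX22}.

\begin{ex}
Let $X\ni x$ be a cyclic quotient singularity of type $\frac{1}{2k+1}(1,k)$. Its exceptional curves form a chain $E_1,\dots,E_k$ with weights $2,\dots,2,3$, and $b_j=\frac{j}{2k+1}$. Let $m=2n+1$ with $1\leq n\leq k$. Near $f^{-1}(x)$ we have
$$A_m=mK_Y+\sum_{j=k-n+1}^{k}(j-k+n)E_j.$$
Indeed, the right-hand side is $f$-nef. Conversely, if $mK_Y+\sum r_jE_j$ is integral and $f$-nef, then $r_k\leq\lfloor mb_k\rfloor=n$ and the sequence $0,r_1,\dots,r_k$ is convex, so $r_j\leq\max\{0,j-k+n\}$. Up to scaling, this is the divisor written down at these points in the proof of \cite[Proposition 4.11]{LX22}.
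\end{ex}

\begin{ex}
Each surface in \cite[Example-Theorem 5.3]{LX22} contains a curve $C$ with $C^2<0$, such that $C_Y$ is a $(-1)$-curve meeting the exceptional divisor only twice. The two coefficients are $\frac{s}{2s+1}$ and $\frac{s}{2s-1}>\frac{1}{2}$ for an integer $s\geq 6$, so $K_X\cdot C=\frac{1}{4s^2-1}$. Thus both the inequality $n\geq 2k+1$ in the proof of Lemma \ref{lem: key} and the conclusion of that lemma can fail when $X$ is not $\frac{1}{2}$-lc.
\end{ex}

\end{document}
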